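\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist[enumerate]{label=(\roman*),itemsep=0.1em,topsep=0.3em}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}

\title{Convex Hulls of Random Order Types\\ without General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goaoc and Welzl proved that a uniformly random \emph{simple} planar order type has $4+o(1)$ extreme points on average. They asked what happens when collinear points are allowed, and conjectured that simple order types are a small minority. We settle both points, in every fixed dimension $d\ge2$ and for labeled as well as unlabeled order types.
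\begin{enumerate}[label=(\alph*)]
\item An order type drawn uniformly from \emph{all} $n$-point order types in $\RR^d$ has on average $2d+O(1/\log^2 n)$ extreme points, with bounded variance. In the plane the average is at most $4-\Omega(1/n)$ and the variance is at most $3+o(1)$.
\item The proportion of order types that are simple is $e^{-\Theta(n)}$.
\end{enumerate}
Unlike its counterpart in general position, (a) depends on realizability. For labeled abstract planar order types with collinearities, we show that the average stays bounded away from~$4$.

\paragraph{keywords} order type; oriented matroid; degenerate configuration; random polytope; sign patterns; pseudoline arrangement.
\end{abstract}

\section{Introduction}

An exact geometric predicate has three possible answers: positive, negative and zero. Theory tends to assume the last one away, but an implementation has to handle it. This raises the question of how degenerate a typical input is, when inputs are told apart only by the answers of the predicates, and of what its degeneracies do to its shape.

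We study this for the orientation predicate. A \emph{configuration} is a sequence $x=(x_1,\dots,x_n)$ of pairwise distinct points that affinely span $\RR^d$. Put $v_i=(x_i,1)\in\RR^{d+1}$, and for $t=(i_0,\dots,i_d)\in[n]^{d+1}$ let
\[ \Delta_t(x)=\det(v_{i_0},\dots,v_{i_d}). \]
The \emph{labeled order type} of $x$ is the map $\chi\colon t\mapsto\operatorname{sign}\Delta_t(x)\in\{-1,0,1\}$. Forgetting the labels gives the \emph{unlabeled order type}. An order type is \emph{simple} if no $d+1$ points lie on a hyperplane. The order type determines the faces of the convex hull and, in particular, its vertices, the \emph{extreme points}.

For example, four points in the plane have three unlabeled order types: a convex quadrilateral, a triangle with a point inside, and a triangle with a point on a side. The last one is not simple, and including it lowers the average number of extreme points from $7/2$ to $10/3$.

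Goaoc and Welzl~\cite{GW} determined this average for simple order types. In the plane it is $4-\frac{8}{n^2-n+2}$ in the labeled case, with variance less than $3$, and $4+O(n^{-1/2+\varepsilon})$ in the unlabeled case. In $\RR^d$ it is $2d+o(1)$ in the labeled case. They left open the extension to order types with collinearities, and conjectured that the proportion of simple order types is small and probably tends to zero~\cite[\S1.1]{GW}.

\subsection{Main results}

Throughout, $d\ge2$ is fixed, $n$ is large, and implied constants depend on $d$ only. Our main result removes the general position hypothesis.

\begin{theorem}\label{t:main}
Choose an order type uniformly among all labeled, or among all unlabeled, order types of $n$ points in $\RR^d$.
\begin{enumerate}
\item For $1\le k\le d$, its convex hull has on average $2^k\binom dk+O(1/\log^2n)$ faces of dimension $k-1$. In particular, it has on average $2d+O(1/\log^2n)$ extreme points.
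\item The number of extreme points has variance $O(1)$, and at most $3+O(1/\log^2n)$ if $d=2$.
\item With probability $1-O(1/\log^2n)$, every facet of the hull contains exactly $d$ of the points.
\item If $d=2$, the average number of extreme points is at most $4-\Omega(1/n)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:main} cannot be read off the simple case, because the conjecture of Goaoc and Welzl holds in a strong form.

\begin{theorem}\label{t:simple}
Among the labeled, and among the unlabeled, order types of $n$ points in $\RR^d$, the proportion of simple ones is $e^{-\Theta(n)}$.
\end{theorem}

In general position, the labeled average is the same for realizable and for abstract order types~\cite[Theorem~10.2]{GW}. With collinearities the two settings differ. (Abstract order types are defined in Section~\ref{s:abstract}.)

\begin{theorem}\label{t:abstract}
There is a constant $\gamma>0$ such that, for all large $n$, an order type chosen uniformly among all labeled abstract planar order types of size $n$ has on average at most $4-\gamma$ extreme points.
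\end{theorem}

\subsection{Approach, terminology and further results}

We follow~\cite{GW} in grouping order types into projective classes. Averaging over a class amounts to averaging over the cells of a dual arrangement. In general position all classes have the same average, but this fails in the presence of degeneracies: if all points but one are collinear, the whole class has triangular hulls. So we have to find out how degenerate a typical class is.

A \emph{small circuit} is a minimal affinely dependent set of at most $d+1$ points. It has at least three elements, and in the plane it is just a collinear triple. The \emph{degree} $\deg q$ of a point $q$ is the number of small circuits containing it. An order type is simple exactly when all degrees are zero. It turns out that degeneracies are widespread but sparse.

\begin{theorem}\label{t:degrees}
There are constants $\gamma,C>0$ such that a uniformly random labeled order type of $n$ points in $\RR^d$ satisfies, with probability $1-e^{-\Omega(n)}$:
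\begin{enumerate}
\item $\sum_q\log(1+\deg q)\le Cn$;
\item at least $\gamma n$ points have positive degree.
\end{enumerate}
\end{theorem}

For (i), we show that a very degenerate configuration has many different perturbations. A single family of polynomials records both a perturbation and the configuration it came from, and this family has few sign patterns. Part~(ii) is a switching argument.

A \emph{symmetry} of a labeled order type $\chi$ is a permutation $g$ of $[n]$ with $\chi(g(t))=\chi(t)$ for all $t$. The unlabeled case reduces to the labeled one by the next result.

\begin{theorem}\label{t:rigid}
The proportion of labeled order types of $n$ points in $\RR^d$ that have a nontrivial symmetry is $n^{-\Omega(n)}$.
\end{theorem}

\subsection{Related work}

Goodman and Pollack~\cite{GP86} and Alon~\cite{Alon} counted order types by means of real algebraic geometry. The number of labeled order types is $n^{d^2n}e^{\pm O(n)}$, whether or not degenerate ones are included; see~\cite{ACGG} for a recent account and a tropical analogue. These estimates give the lower bound in Theorem~\ref{t:simple}, but do not separate the two counts. Small degenerate order types were enumerated by Fukuda, Miyata and Moriyama~\cite{FMM}.

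In any arrangement, the average number of faces of a cell is at most that of a cube, as shown by Fukuda, Saito, Tamura and Tokuyama~\cite{FSTT}. The substance of Theorem~\ref{t:main}(i) is therefore the lower bound. Lemma~\ref{l:class} is the degenerate version of an argument in~\cite[\S4]{GW}, whose direct form is credited there to Padrol. Replacing a polynomial $f$ by $f\pm\theta$ is a standard device for counting sign patterns with zeros, see~\cite{PR}. Lemma~\ref{l:basis} is close to the canonical labelings of~\cite{GP83,AILOW}.

\subsection{Open problems}

We do not determine the order of the error term. In the plane, the difference between $4$ and the average lies between $\Omega(1/n)$ and $O(1/\log^2n)$. Our count loses a factor $e^{O(n)}$, so it cannot exclude a very degenerate subset of about $n/\log n$ points. We expect the following.

\begin{conjecture}
In the plane, the average number of extreme points is $4-(4+o(1))/n$. In $\RR^d$, the proportion of simple order types is $2^{-dn+o(n)}$.
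\end{conjecture}

\noindent
The evidence is only heuristic. These are the values one gets by treating the hypersurfaces $\Delta_t=0$ in $\RR^{dn}$ as generic hyperplanes, which have about $\binom{dn}{j}$ faces of codimension $j$ per cell.

\subsection{Paper organization}

Section~\ref{s:background} collects the known results we use. Section~\ref{s:classes} averages over one projective class. Section~\ref{s:labeled} proves Theorem~\ref{t:degrees} and the labeled cases of Theorems~\ref{t:main} and~\ref{t:simple}. Section~\ref{s:unlabeled} proves Theorem~\ref{t:rigid} and the unlabeled cases. Section~\ref{s:abstract} proves Theorem~\ref{t:abstract}.

\section{Background}\label{s:background}

We write $\LL_n$ for the set of all labeled order types of $n$ points in $\RR^d$, and $\LL_n^{s}$ for the simple ones. We often identify a point with its label.

\subsection{Sign patterns}

A family of $m\ge D\ge 2$ real polynomials of degree at most $d$ in $D$ variables has at most $(50dm/D)^D$ sign patterns in $\{-1,0,1\}^m$; see~\cite{Warren,PR} and~\cite[Theorem~6.2.1]{Mat}. We use this in the following form.

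\begin{lemma}\label{l:warren}
If $n\le D\le dn$, any family of at most $3n^{d+1}$ polynomials of degree at most $d$ in $D$ variables has at most $n^{dD}e^{O(n)}$ sign patterns.
\end{lemma}

Together with the lower bound of Goodman and Pollack~\cite[\S5]{GP86}, this gives
\begin{equation}\label{e:count}
n^{d^2n}e^{-O(n)}\le|\LL_n^{s}|\le|\LL_n|\le n^{d^2n}e^{O(n)}.
\end{equation}

\subsection{Arrangements}

The \emph{dual arrangement} $x^*$ of a configuration $x$ consists of the $n$ distinct great spheres $v_i^\perp\cap\Sph^d$. Its full-dimensional faces are its \emph{cells}, and $|c|$ denotes the number of facets of a cell $c$. We need four facts.
\begin{enumerate}[label=(A\arabic*)]
\item An arrangement of at most $n$ great spheres in $\Sph^j$ has at most $2\binom nj+O(n^{j-1})$ cells.
\item If such an arrangement has $w$ vertices and $j\ge1$, it has at least $w-O(n^{j-1})$ cells.
\item Hyperplanes through the origin cut space into at most as many regions as their normal vectors have linearly independent subsets~\cite{Zas}.
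\item If $x$ is simple, the cells of $x^*$ satisfy $\sum_c|c|^2=O(n^d)$. For $d=2$ the sum is at most $19n^2$.
\end{enumerate}
Fact (A1) is classical. For (A2), cut along a generic equator and view each hemisphere as an affine space. There, every vertex is the lowest point of some cell in a generic direction, and only $O(n^{j-1})$ cells meet the equator. Fact (A4) follows from the zone theorem~\cite{ESS,BEPY}; see~\cite[Lemma~4.3 and Theorem~10.1]{GW}.

\subsection{Entropy}

We write $H$ for Shannon entropy, with natural logarithms. We use Shearer's lemma~\cite{CGFS} in its probabilistic form. Let $Y=(Y_t)$ be a random vector, and let $T$ be an independent random set of coordinates that contains each $t$ with probability at least $\mu$. Then $H\bigl((Y_t)_{t\in T}\mid T\bigr)\ge\mu H(Y)$.

\section{Averaging over a projective class}\label{s:classes}

The group $\{-1,1\}^n$ acts on sign maps by
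\[ \chi^\sigma(i_0,\dots,i_d)=\sigma_{i_0}\cdots\sigma_{i_d}\,\chi(i_0,\dots,i_d). \]
The \emph{projective class} of $\chi\in\LL_n$ is the intersection of its orbit with $\LL_n$. The classes partition $\LL_n$, and all members of a class have the same small circuits.

\begin{lemma}\label{l:class}
Let $x$ realize $\chi$. There is a map $c\mapsto\chi_c$ from the cells of $x^*$ onto the class of $\chi$ whose fibers all have the same size. The $(k-1)$-faces of the hull of $\chi_c$ correspond to the $(d-k)$-faces of $c$. The points on a facet correspond to the great spheres through the associated vertex of $c$.
\end{lemma}

\begin{proof}
Let $u$ be a point in a cell $c$, and let $\sigma_i=\operatorname{sign}\langle u,v_i\rangle$. Apply to the vectors $\sigma_iv_i$ a matrix with positive determinant and last row $u$, and scale the last coordinates to $1$. No two $v_i$ are proportional, so we obtain a configuration. Its order type is $\chi_c:=\chi^\sigma$. The cone spanned by the $\sigma_iv_i$ is dual to the closed cone over $c$, which gives the statements on faces.

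Conversely, the signs of the determinants of a spanning vector configuration determine whether it lies in an open halfspace~\cite[Chapter~3]{BLSWZ}. So $\chi^\sigma\in\LL_n$ holds exactly when $\sigma$ is the sign vector of a cell. The fibers are therefore the cosets of the stabilizer of $\chi$ that are mapped into $\LL_n$, and they have equal size.
\end{proof}

Call a pair of points \emph{degenerate} if it is contained in a small circuit.

\begin{proposition}\label{p:class}
Consider a class with $p$ degenerate pairs, and suppose that $\eta=p/n^2+1/n$ is at most a sufficiently small constant. For a uniformly random member of the class:
\begin{enumerate}
\item the hull has on average $2^k\binom dk+O(\eta)$ faces of dimension $k-1$;
\item the number of extreme points has second moment $O(1)$, and at most $19+O(\eta)$ if $d=2$;
\item the probability that some facet contains more than $d$ points is $O(\eta)$.
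\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ realize a member of the class. Call a set $A$ of $d$ points \emph{good} if it is affinely independent and its affine hull contains no other point. If $A$ is not good, it contains all but at most one element of a small circuit, and hence a degenerate pair. So the number $G$ of good sets satisfies $G\ge\binom nd-pn^{d-2}$. The vertices of $x^*$ that lie on exactly $d$ great spheres are the $2G$ vertices defined by good sets. By (A1) and (A2), the number of cells is
\[ F=2\binom nd+O(\eta n^d). \]

Let $I_k$ count the pairs formed by a cell and one of its $(d-k)$-faces. Each such face is a cell of the arrangement induced on a $(d-k)$-sphere $S$ that is an intersection of great spheres of $x^*$. Let $b_S$ be the number of independent $k$-sets that define $S$. By (A3), a $(d-k)$-face in $S$ is incident to at most $2^kb_S$ cells. Since $\sum_Sb_S\le\binom nk$, fact (A1) gives
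\[ I_k\le2^k\binom nk\cdot2\binom n{d-k}+O(n^{d-1})=2^{k+1}\binom dk\binom nd+O(n^{d-1}). \]
For a lower bound, let $K$ be a $k$-set contained in $G_K\ge1$ good sets. The sphere defined by $K$ lies in exactly $k$ great spheres of $x^*$ and contains at least $2G_K$ vertices. By (A2), it contains at least $2G_K-O(n^{d-k-1})$ faces of dimension $d-k$; this is also true for $k=d$. Each of these faces is incident to $2^k$ cells. Summing over $K$,
\[ I_k\ge2^{k+1}\binom dkG-O(n^{d-1}). \]
Thus $I_k/F=2^k\binom dk+O(\eta)$, which is (i) by Lemma~\ref{l:class}. The number of cells with a vertex on more than $d$ great spheres is at most $I_d-2^{d+1}G=O(\eta n^d)$, which gives (iii).

For (ii), perturb $x$ slightly into a simple configuration. The sign vector of every cell survives, and two cells share a facet exactly when their sign vectors differ in one coordinate. Hence $\sum_c|c|^2$ does not decrease, and the bounds of (A4) hold for $x^*$. Dividing by $F$ gives (ii).
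\end{proof}

In the plane there is an exact formula. Identify antipodal points, so that $x^*$ becomes an arrangement of lines in the projective plane. Let $m_v$ be the number of lines through a vertex $v$, and define the \emph{excess} as $\lambda=\sum_v(m_v-2)$. There are $\sum_vm_v$ edges. By Euler's formula there are $1+\sum_v(m_v-1)\le1+\binom n2$ cells. Every edge bounds two cells, so the average number of extreme points in the class is
\begin{equation}\label{e:plane}
4-\frac{4+2\lambda}{1+\sum_v(m_v-1)}\ \le\ 4-\frac{4\lambda}{n^2}.
\end{equation}

\section{Analysis of labeled order types}\label{s:labeled}

\subsection{Degeneracies are sparse}

For $\chi\in\LL_n$, put $W(\chi)=\prod_q(1+\deg q)^{1/(d+1)}$.

\begin{lemma}\label{l:perturb}
Every neighborhood of a realization $x$ of $\chi$ contains configurations of at least $W(\chi)\,n^{-O(1)}$ different labeled order types.
\end{lemma}

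\begin{proof}
Order the points at random, and let $s_q$ be the number of small circuits whose last element is $q$. Then $0\le s_q\le\deg q$ and $\Ex s_q\ge\deg q/(d+1)$. If $\deg q>0$, concavity gives
\[ \log(1+s_q)\ge\frac{s_q}{\deg q}\log(1+\deg q). \]
Taking expectations, we find an order for which $\prod_q(1+s_q)\ge W(\chi)$. Fix these numbers $s_q$, and move an affine basis $B$ to the front of the order. Every $q\notin B$ is still the last element of its $s_q$ circuits, and
\[ \prod_{q\notin B}(1+s_q)\ge W(\chi)\,n^{-O(1)}. \]
Rename the points so that the order is $1,\dots,n$.

Let $q\notin B$, and let $K$ be one of its $s_q$ circuits. Using points of $B$, extend $K\setminus\{q\}$ to an affinely independent set $A$ of $d$ points that precede $q$. The hyperplane spanned by $A$ contains $x_q$. As $K$ is the only circuit in $A\cup\{q\}$, we obtain $s_q$ distinct sets $A$.

Choose radii $\rho_n,\rho_{n-1},\dots,\rho_1$ in this order, and let $U_i$ be the open ball of radius $\rho_i$ around $x_i$. By continuity, we can take them so small that $U_1\times\dots\times U_n$ lies in the given neighborhood and the following holds: for each $q\notin B$, each of its sets $A$, and all $y_i\in U_i$ $(i\in A)$, the points $y_i$ span a hyperplane that meets $U_q$.

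Now pick $y_1\in U_1$, $y_2\in U_2,\dots$ one at a time, in general position. When we reach $q\notin B$, its $s_q$ hyperplanes are distinct, because $y_1,\dots,y_{q-1}$ are in general position. They all meet $U_q$, so they cut it into at least $1+s_q$ regions. We may put $y_q$ in any of these, and different regions give different order types on $\{1,\dots,q\}$. We thus obtain at least $\prod_{q\notin B}(1+s_q)$ order types.
\end{proof}

\begin{proposition}\label{p:moment}
$\sum_{\chi\in\LL_n}W(\chi)\le n^{d^2n}e^{O(n)}$.
\end{proposition}

\begin{proof}
Fix a realization $x^\chi$ of each $\chi\in\LL_n$. There are finitely many, so there is $\theta>0$ such that every nonzero $\Delta_t(x^\chi)$ has absolute value greater than $2\theta$. Let $N_\chi$ be a neighborhood of $x^\chi$ on which every $\Delta_t$ differs from $\Delta_t(x^\chi)$ by less than $\theta$. For $y\in N_\chi$ we have
\[ \chi(t)=1\iff\Delta_t(y)>\theta,\qquad\chi(t)=-1\iff\Delta_t(y)<-\theta. \]
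So the signs at $y$ of the polynomials $\Delta_t-\theta$, $\Delta_t$ and $\Delta_t+\theta$ determine both $\chi$ and the order type of $y$. By Lemma~\ref{l:perturb}, this family has at least $n^{-O(1)}\sum_\chi W(\chi)$ sign patterns. By Lemma~\ref{l:warren}, it has at most $n^{d^2n}e^{O(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:degrees}(i)]
By Proposition~\ref{p:moment} and~\eqref{e:count}, a uniformly random $\chi\in\LL_n$ has $\Ex W(\chi)\le e^{C_0n}$ for some constant $C_0$. By Markov's inequality, $W(\chi)\le e^{(C_0+1)n}$ with probability at least $1-e^{-n}$. Now take logarithms.
\end{proof}

\subsection{Degeneracies are widespread}

\begin{proof}[Proof of Theorem~\ref{t:degrees}(ii)]
Let $u(\chi)$ be the number of points of positive degree, and let $a_u$ be the number of $\chi\in\LL_n$ with $u(\chi)=u$. Note that a hyperplane contains at most $d$ points of degree zero, since any $d+1$ points on it contain a small circuit.

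Let $u(\chi)=u\le n/2$, take a realization of $\chi$, and let $q$ be a point of degree zero. By the remark just made, the other points span $\RR^d$. The point $x_q$ lies in an open cell of the arrangement of the hyperplanes they span. Move it to a generic point on a facet of this cell. It now lies on exactly one of these hyperplanes, say $h$. Let $\chi'$ be the new order type. The old small circuits remain, and all new ones contain $q$ and lie in $h$. Hence $q$ has positive degree in $\chi'$, and
\[ u+1\le u(\chi')\le u+d+1. \]

The pair $(\chi',q)$ arises from at most two order types $\chi$. Indeed, the only signs that changed are those of the tuples $(A,q)$, where $A$ is an independent $d$-set of other points on $h$. These sets are determined by $\chi'$. For any point $r$ outside $h$ we have $\chi(A,q)=\pm\chi'(A,r)$, with the same sign for all $A$.

Counting the pairs $(\chi,q)$ now gives
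\[ (n-u)\,a_u\le2(u+d+1)\,(a_{u+1}+\dots+a_{u+d+1}). \]
Let $\gamma=1/(40(d+1))$. For $u\le2\gamma n$ and $n$ large, it follows that $a_u\le\frac12\max_{1\le i\le d+1}a_{u+i}$. Starting from any $u\le\gamma n$, we can iterate this at least $\gamma n/(d+1)$ times. Therefore $\sum_{u\le\gamma n}a_u\le e^{-\Omega(n)}|\LL_n|$.
\end{proof}

\subsection{Counting extreme points}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:simple} for labeled order types]
The upper bound in Theorem~\ref{t:simple} follows from Theorem~\ref{t:degrees}(ii), and the lower bound from~\eqref{e:count}.

Suppose that $\chi$ satisfies Theorem~\ref{t:degrees}(i), a property shared by its whole class. Then only $O(n/\log n)$ points have degree at least $\sqrt n$, and they form $O(n^2/\log^2n)$ pairs. Every other point belongs to at most $d\sqrt n$ degenerate pairs. So Proposition~\ref{p:class} applies to the class with $\eta=O(1/\log^2n)$. The remaining classes have total probability $e^{-\Omega(n)}$, and all the quantities being averaged are at most $n^d$. This proves parts (i)--(iii) of Theorem~\ref{t:main}; for the variance in the plane, note that $19-4^2=3$.

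For (iv), let $d=2$. Every point of positive degree lies on a line with $m\ge3$ points, and $m-2\ge m/3$. So the excess satisfies $\lambda\ge u(\chi)/3$. Theorem~\ref{t:degrees}(ii) gives $\Ex\lambda=\Omega(n)$, and~\eqref{e:plane} concludes the proof.
\end{proof}

\section{Analysis of unlabeled order types}\label{s:unlabeled}

\subsection{How many points determine a symmetry?}

\begin{lemma}\label{l:basis}
An orientation preserving bijection between two configurations is determined by its values on an affine basis. In particular, an order type has at most $n^{d+1}$ symmetries, and the fixed points of a nontrivial symmetry lie on a hyperplane.
\end{lemma}

\begin{proof}
It suffices to show that a symmetry $g$ fixing a basis pointwise is the identity. Let $\alpha_0(q),\dots,\alpha_d(q)$ be the barycentric coordinates of $q$ in this basis. Replace one basis point by $q$, or two basis points by $q$ and $r$. The resulting orientations show that $g$ preserves the sign of $\alpha_i(q)$ and the sign of $\alpha_i(q)\alpha_j(r)-\alpha_j(q)\alpha_i(r)$.

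Fix $q$, and choose $j$ with $\alpha_j(q)\ne0$. Along the orbit of $q$, the differences between consecutive values of $\alpha_i/\alpha_j$ all have the same sign. They sum to zero, so they vanish. Hence $q$ and $g(q)$ have proportional, and thus equal, barycentric coordinates. So $g(q)=q$.
\end{proof}

\subsection{Symmetries are rare}

We now prove Theorem~\ref{t:rigid}. The idea is that a symmetric order type can almost be recovered from data that involve fewer than $dn$ variables.

First consider the order types with at least $n/4$ points on a hyperplane. We may assume that this is a coordinate hyperplane, which saves at least $n/4$ variables. By Lemma~\ref{l:warren}, there are at most $2^nn^{d(dn-n/4)}e^{O(n)}$ such order types. By~\eqref{e:count}, their proportion is $n^{-\Omega(n)}$.

Let $\Gamma$ be the set of pairs $(\chi,g)$, where $\chi$ is any other order type and $g$ is a nontrivial symmetry of $\chi$. By Lemma~\ref{l:basis}, $g$ has fewer than $n/4$ fixed points. We may assume that $\Gamma$ is nonempty. Put $\beta=1/(4d^2(d+1)^2)$. Choose $(\chi,g)$ uniformly in $\Gamma$ and, independently, a uniformly random set $R\subseteq[n]$ of size $\lfloor\beta n\rfloor$. Let
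\[ J=\{q\in R\mid g(q)\notin R\}. \]
Then $g(J)\cap J=\emptyset$, and $\Ex|J|\ge\beta n/2$ for large $n$. Call a tuple $t$ \emph{clean} if $g(q)\in t$ for all $q\in t\cap J$. Let $Z$ consist of the set $J$, the map $g|_J$, and the values of $\chi$ on all clean tuples.

\begin{claim}\label{c:one}
$H(Z\mid R)\le(d^2-\beta/2)\,n\log n+O(n)$.
\end{claim}

\begin{proof}
There are at most $2^n$ choices for $J$, and then at most $n^{|J|}$ for $g|_J$. Fix both. Take a realization of $\chi$, rotated so that its points have distinct first coordinates. For $q\in J$, let $w_q$ be the positive multiple of $x_q-x_{g(q)}$ whose first coordinate is $\pm1$.

If $t$ is clean, column operations show that replacing $v_q$ by $(w_q,0)$, for all $q\in t\cap J$, does not change the sign of $\Delta_t$. After fixing the $|J|$ signs $\pm1$, these determinants are polynomials of degree at most $d$ in $dn-|J|$ variables. By Lemma~\ref{l:warren}, for a given $J$ the variable $Z$ takes at most $n^{|J|+d(dn-|J|)}e^{O(n)}$ values. Take logarithms and expectations, and use $d\ge2$.
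\end{proof}

\begin{claim}\label{c:two}
$H(g\mid Z,R)=O(n)$.
\end{claim}

\begin{proof}
Let $U=[n]\setminus J$. All tuples in $U$ are clean, so $Z$ determines the order type of $U$. For $f\in\{g,g^2\}$, the set $U_f=U\cap f^{-1}(U)$ has at least $n/2$ points, and so it spans $\RR^d$. The map $f|_{U_f}$ is an orientation preserving bijection between two subsets of $U$. By Lemma~\ref{l:basis}, there are at most $4^nn^{d+1}$ possibilities for it, given $Z$.

These two maps and $g|_J$ determine $g$. Indeed, if $r\notin J\cup U_g$, then $g(r)\in J$. So $g^2(r)\in U$ and $r\in U_{g^2}$. Then $g(r)$ is the unique $q\in J$ with $g(q)=g^2(r)$.
\end{proof}

\begin{claim}\label{c:three}
$H(Z\mid g,R)\ge\bigl(1-(d+1)^2\beta^2\bigr)H(\chi\mid g)$.
\end{claim}

\begin{proof}
Fix $g$. As $\chi(t)=\chi(g(t))$, the variable $Z$ determines $\chi(t)$ whenever $t$ or $g(t)$ is clean. If $t$ is not clean, $R$ contains a point of $t$. If $g(t)$ is not clean, $R$ contains a point $q\in g(t)$ with $g(q)\notin g(t)$, that is, a point of $g(t)\setminus t$. Both happen with probability at most $(d+1)^2\beta^2$. Apply Shearer's lemma, and average over $g$.
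\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Since $R$ is independent of $(\chi,g)$, Claim~\ref{c:three} gives
\[ \log|\Gamma|=H(g)+H(\chi\mid g)\le H(g,Z\mid R)+(d+1)^2\beta^2H(\chi\mid g). \]
We bound $H(g,Z\mid R)$ by Claims~\ref{c:one} and~\ref{c:two}, and $H(\chi\mid g)\le\log|\LL_n|$ by~\eqref{e:count}. This yields
\[ \log|\Gamma|\le\Bigl(d^2-\frac\beta2+d^2(d+1)^2\beta^2\Bigr)n\log n+O(n)=\Bigl(d^2-\frac\beta4\Bigr)n\log n+O(n). \]
Hence $|\Gamma|\le n^{-\Omega(n)}|\LL_n|$.
\end{proof}

\subsection{Removing the labels}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:simple} for unlabeled order types]
An unlabeled order type with $s$ symmetries corresponds to $n!/s$ labeled ones, and $s\le n^{d+1}$. By Theorem~\ref{t:rigid}, the proportion of unlabeled order types with $s>1$ is therefore $n^{-\Omega(n)}$.

Compare the uniform distribution on unlabeled order types with the one obtained by forgetting the labels of a uniform element of $\LL_n$. Conditioned on $s=1$, they coincide. So their total variation distance is $n^{-\Omega(n)}$. This is negligible against $e^{-O(n)}$, and all the quantities being averaged are at most $n^d$. Both theorems thus follow from their labeled versions.
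\end{proof}

\section{Abstract order types}\label{s:abstract}

A \emph{labeled abstract planar order type} of size $n$ is the chirotope of an acyclic oriented matroid of rank $3$ on $[n]$ without loops or parallel elements. By the topological representation theorem~\cite[Chapters~5 and~6]{BLSWZ}, it can be viewed as an arrangement of $n$ labeled pseudolines in the projective plane, not all concurrent, with one cell marked and oriented. The extreme points correspond to the edges of the marked cell. There are $2^{\Omega(n^2)}$ abstract order types~\cite{GP83}.

The sign map $\chi^\sigma$ is acyclic exactly when $\sigma$ describes a cell. So, as in Lemma~\ref{l:class}, the marked cell is uniformly distributed within each projective class, and~\eqref{e:plane} remains valid. To prove Theorem~\ref{t:abstract}, it suffices to show that the excess is $\Omega(n^2)$ with probability at least $1/2$.

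We first show that few arrangements have few triangular cells. Below, $\phi(\varepsilon)$ stands for a quantity that tends to $0$ with $\varepsilon$ and may change from one occurrence to the next.

\begin{lemma}\label{l:triangles}
At most $2^{\phi(\varepsilon)n^2+o(n^2)}$ labeled abstract order types have both at most $\varepsilon n^2$ triangles and excess at most $\varepsilon n^2$.
\end{lemma}

\begin{proof}
Labels and the marked cell contribute a factor $2^{o(n^2)}$, which we ignore.

Consider first a simple arrangement of $m\ge4$ pseudolines with $\tau\le\varepsilon n^2$ triangles. Euler's formula gives $\sum_c(|c|-4)=-4$. So the cells that are not quadrilaterals have at most $3\tau+5\tau$ edges in total. Hence some pseudoline $\ell$ has at most $j=8\varepsilon n^2/m$ edges incident to such cells. Deleting $\ell$ does not increase the number of triangles, because a pseudoline crossing a triangle cuts off a triangle.

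To reinsert $\ell$, specify an edge where it starts, a direction, and which side is its left, in $O(m^2)$ ways. For the $i$th cell that $\ell$ crosses, record the number $e_i\ge1$ of steps from the entry edge to the exit edge along the left boundary. The part of this cell to the left of $\ell$ has $e_i+2$ edges. Thus $e_i=2$ for all but at most $j$ indices. Moreover $\sum_ie_i\le Cm$ for a constant $C$, by the zone theorem, which holds for pseudolines~\cite{ESS,BEPY}. Recording the exceptional indices and the partial sums of their values, we see that there are at most $\binom m{\le j}\binom{Cm}{\le j}$ such sequences.

If $m\ge\varepsilon^{1/4}n$, then $j\le8\sqrt\varepsilon\,m$ and this number is at most $2^{\phi(\varepsilon)m}$. For smaller $m$ it is $2^{O(m)}$. Taking the product over $m\le n$ proves the bound for simple arrangements.

In the general case, resolve each vertex $v$ with $m_v\ge3$ inside a small disk, following the pattern of $m_v$ tangents to a parabola. This creates $m_v-2$ triangles in the disk, and no old cell loses an edge. The result is a simple arrangement with at most $2\varepsilon n^2$ triangles. The new edges form $\sum_{m_v\ge3}m_v\le3\varepsilon n^2$ paths along the pseudolines, and contracting them restores the original arrangement. Directing each pseudoline, we can specify these paths by their first and last edges, in at most $\binom{n^2}{\le3\varepsilon n^2}^2\le2^{\phi(\varepsilon)n^2}$ ways.
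\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abstract}]
Let $N=2^{\Omega(n^2)}$ be the number of labeled abstract order types. Fix $\varepsilon>0$ so small that the bound of Lemma~\ref{l:triangles} is $o(N)$. Let $M$ be the number of order types with more than $\varepsilon n^2$ triangles and excess $\lambda\le\varepsilon n^2/100$.

In such an order type, at most $\sum_{m_v\ge3}2m_v\le6\lambda$ triangles have a vertex on three or more pseudolines. So at least $\varepsilon n^2/2$ triangles are unmarked and have only simple vertices. Collapsing one of them to a triple point gives an abstract order type of excess $\lambda+1$. The latter has at most $\lambda+1$ triple points, and each can be opened into a triangle in two ways. Hence
\[ M\cdot\frac{\varepsilon n^2}2\le2\Bigl(\frac{\varepsilon n^2}{100}+1\Bigr)N, \]
and $M\le(1/25+o(1))N$. It follows that, for large $n$, at least half of all abstract order types have excess greater than $\varepsilon n^2/100$. By~\eqref{e:plane}, the average number of extreme points is at most $4-\varepsilon/50$.
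\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGG} X.~Allamigeon, Y.~Chen, S.~Gaubert and X.~Goaoc. The number of tropical order types and coherent matching fields. arXiv:2610.40622, 2026.

\bibitem{Alon} N.~Alon. The number of polytopes, configurations and real matroids. \emph{Mathematika} 33 (1986), 62--71.

\bibitem{AILOW} G.~Aloupis, J.~Iacono, S.~Langerman, \"O.~\"Ozkan and S.~Wuhrer. The complexity of order type isomorphism. In \emph{Proc.\ SODA}, 2014. arXiv:1311.0928.

\bibitem{BEPY} M.~Bern, D.~Eppstein, P.~Plassmann and F.~Yao. Horizon theorems for lines and polygons. In \emph{Discrete and Computational Geometry}, DIMACS Series 6, AMS, 1991, 45--66.

\bibitem{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler. \emph{Oriented Matroids}, 2nd ed. Cambridge University Press, 1999.

\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer. Some intersection theorems for ordered sets and graphs. \emph{J.\ Combin.\ Theory Ser.\ A} 43 (1986), 23--37.

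\bibitem{ESS} H.~Edelsbrunner, R.~Seidel and M.~Sharir. On the zone theorem for hyperplane arrangements. \emph{SIAM J.\ Comput.} 22 (1993), 418--429.

\bibitem{FMM} K.~Fukuda, H.~Miyata and S.~Moriyama. Complete enumeration of small realizable oriented matroids. \emph{Discrete Comput.\ Geom.} 49 (2013), 359--381.

\bibitem{FSTT} K.~Fukuda, S.~Saito, A.~Tamura and T.~Tokuyama. Bounding the number of $k$-faces in arrangements of hyperplanes. \emph{Discrete Appl.\ Math.} 31 (1991), 151--165.

\bibitem{GW} X.~Goaoc and E.~Welzl. Convex hulls of random order types. \emph{J.\ ACM} 70 (2023). arXiv:2003.08456.

\bibitem{GP83} J.~E.~Goodman and R.~Pollack. Multidimensional sorting. \emph{SIAM J.\ Comput.} 12 (1983), 484--507.

\bibitem{GP86} J.~E.~Goodman and R.~Pollack. Upper bounds for configurations and polytopes in $\RR^d$. \emph{Discrete Comput.\ Geom.} 1 (1986), 219--227.

\bibitem{Mat} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

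\bibitem{PR} R.~Pollack and M.-F.~Roy. On the number of cells defined by a set of polynomials. \emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I} 316 (1993), 573--577.

\bibitem{Warren} H.~E.~Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans.\ Amer.\ Math.\ Soc.} 133 (1968), 167--178.

\bibitem{Zas} T.~Zaslavsky. Facing up to arrangements: face-count formulas for partitions of space by hyperplanes. \emph{Mem.\ Amer.\ Math.\ Soc.} 154 (1975).

\end{thebibliography}

\end{document}
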